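\documentclass[abstracton,paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm,includefoot]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sd}{{\mathbb S^{d-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\me}{\mathcal S}

\title{Stability of equilibria of the Vicsek-BGK equation by phase mixing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vicsek-BGK equation models self-propelled particles that align by random jumps in direction.
Merino-Aceituno, Schmeiser and Winter proved that, for large Knudsen number, its uniform equilibrium
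is nonlinearly stable below the critical mass, and its family of polarized equilibria is stable
slightly above it. This note gives a short proof that needs no spectral analysis. One integration
by parts on the sphere shows that the spatial fluctuation of density and flux obeys an integral
inequality with a small kernel. The fluctuation therefore decays, and what remains is a scalar
differential inequality for the mean flux. The argument applies on every bounded range of masses,
the critical one excepted.
\end{abstract}

\section{Introduction}

\paragraph{The Vicsek-BGK equation} governs a density $F(t,x,\omega)\ge0$ of particles at
$x\in\T^d=\R^d/\Z^d$ heading in the direction $\omega\in\Sd$, where $d\ge2$:
\begin{equation}\label{BGK}
  \partial_tF+\gamma\,\omega\cdot\nabla_xF=\rho_FM_{J_F}-F\,,\qquad F(0)=F^\circ\,.
\end{equation}
Here $\gamma>0$ is the Knudsen number, which also absorbs the period of the torus, and
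\[
  \rho_F=\int_\Sd F\ud\omega\,,\qquad J_F=\int_\Sd\omega F\ud\omega\,,\qquad
  M_J(\omega)=\frac{e^{\omega\cdot J}}{\int_\Sd e^{\omega'\cdot J}\ud\omega'}\,.
\]
The other parameter of the problem is the mass $\mu=\int_{\T^d}\rho_{F^\circ}\ud x$.

\paragraph{Homogeneous equilibria -- the critical mass:}
The mean direction of the von Mises distribution $M_J$ has the form
\begin{equation}\label{q}
  \int_\Sd\omega M_J\ud\omega=q(|J|)\,J\,,\qquad q(0)=\frac1d\,,\qquad
  q'(r)<0\ \text{ and }\ q(r)<\frac1r\quad\text{for }r>0\,,
\end{equation}
with $q$ smooth. These properties go back to Frouvelle and Liu \cite{FL}, and Appendix A contains a
short proof. The function $\mu M_J$ is an equilibrium exactly when $\mu q(|J|)J=J$. For $\mu>d$, let
$L_\mu\in(0,\mu)$ be the unique root of $\mu q(L)=1$. For $\mu\le d$, let $L_\mu=0$. The equilibria
considered here are those with flux in
\[
  \me(\mu):=\{J\in\R^d:\ |J|=L_\mu\}\,.
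\]

\paragraph{Earlier work -- method -- scope:}
The main theorem of Merino-Aceituno, Schmeiser and Winter \cite{MSW} states that this set of
equilibria attracts nearby solutions exponentially if $\gamma$ is large, $\mu\ne d$, and
$\mu\le d+\kappa$ for some small $\kappa>0$. Their proof applies the Laplace-Fourier transform to the
linearized equation, bounds the dispersion relation away from zero at the uniform state, passes the
bifurcation by continuity, and inverts the transform. Since the limit is not known in advance, it
then linearizes around an infinite sequence of equilibria. We know of no other proof. For the
Fokker-Planck version of the model, Bouin and Frouvelle \cite{BF} use hypocoercive functionals to
treat subcritical masses on any torus.

The proof below works directly with the nonlinear equation and has two steps:
\begin{itemize}
\item The gain term is smooth in $\omega$, even when $F$ is not. Fast transport therefore nearly
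cancels its contribution to the nonconstant part of $(\rho_F,J_F)$, and this part decays. No
equilibrium enters this step, and the bifurcation plays no role in it.
\item The mean flux then solves the ODE of the homogeneous problem up to an exponentially small
error. Its distance to $\me(\mu)$ decays, so its time derivative is integrable and it has a limit.
\end{itemize}
The ingredients have well-known precedents. Reduction to an ODE for spatial averages is the strategy
of Conway, Hoff and Smoller \cite{CHS} for reaction-diffusion systems with large diffusion. Gu and He
\cite{GH} make a similar reduction, by enhanced dissipation, for a planar Vicsek-Fokker-Planck model
with a smooth interaction kernel. Volterra equations for velocity moments are standard in Landau
damping \cite{MV}. Phase mixing on the sphere is studied much more finely in \cite{AO,CDG}, and it
also underlies the large-$\gamma$ bounds in \cite{MSW}. The ODE for the flux appears in \cite{MSW},
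and in \cite{FL} the limiting direction is likewise found by integrating its derivative.

The only outside estimates used are the textbook ones for products and compositions in $H^m$,
recalled in Section~\ref{sec:hom}. Small Knudsen numbers are not treated. The separate theorems of
\cite{MSW} on the linearized equation and on weak solutions are neither used nor reproved.

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:hom} and~\ref{sec:conv} carry
out the two steps.

\section{Main results}\label{sec:main}

A bar denotes the average over $\T^d$. For scalar or vector valued $h(x)$ and $g(x,\omega)$, and real
$m$, we use the norms
\[
  \|h\|_{H^m}^2=\sum_{k\in\Z^d}(1+|k|^2)^m|\hat h_k|^2\,,\qquad
  \|g\|_{H^m_x}^2=\int_\Sd\|g(\cdot,\omega)\|_{H^m}^2\ud\omega\,.
\]
For integer $m\ge0$ the second is equivalent to the norm in \cite{MSW}. With $\psi(\omega):=(1,\omega)$,
the Cauchy-Schwarz inequality gives
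\begin{equation}\label{moments}
  \|U_g\|_{H^m}\le c_0\|g\|_{H^m_x}\,,\qquad\text{where}\quad
  U_g:=(\rho_g,J_g)=\int_\Sd\psi g\ud\omega\,,\quad c_0:=\sqrt{2|\Sd|}\,.
\end{equation}
Solutions of \eqref{BGK} are understood in $C([0,T);H^m_x)\cap C^1([0,T);H^{m-1}_x)$.

\subsection*{Decay of the spatial fluctuations}

\begin{proposition}[Homogenization]\label{prop}
For every $\mu_*>0$ there is $\gamma_{min}>0$, depending only on $d$ and $\mu_*$, and for every
$m>d/2$ there is $\eta_0>0$, with the following property. Let $\gamma\ge\gamma_{min}$, and let
$0\le F^\circ\in H^m_x$ have mass $\mu\le\mu_*$ and satisfy
$\eta:=\|F^\circ-\overline{F^\circ}\|_{H^m_x}<\eta_0$. Then \eqref{BGK} has a unique global solution.
It is nonnegative, has mass $\mu$, and satisfies
\begin{equation}\label{decay-u}
  \|U_F(t)-\overline{U_F}(t)\|_{H^m}\le2c_0\,\eta\,e^{-t/2}\,,\qquad t\ge0\,.
\end{equation}
\end{proposition}

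\subsection*{Nonlinear stability on both sides of the bifurcation}

\begin{theorem}[Exponential convergence to equilibrium]\label{thm}
Let $\mu_*>0$, and let $\gamma_{min}(d,\mu_*)$ be as in Proposition~\ref{prop}. For $m>d/2$ and
$0<\mu\le\mu_*$, $\mu\ne d$, there are $\eps_0,\lambda,C>0$ with the following property. Let
$\gamma\ge\gamma_{min}$ and $J_1\in\me(\mu)$, and let $0\le F^\circ\in H^m_x$ have mass $\mu$ and
satisfy
\[
  \eps:=\|F^\circ-\mu M_{J_1}\|_{H^m_x}<\eps_0\,.
\]
Then \eqref{BGK} has a unique global solution, and there is $J_\infty\in\me(\mu)$ with
$|J_\infty-J_1|\le C\eps$ and
\[
  \|F(t)-\mu M_{J_\infty}\|_{H^m_x}\le C\eps\,e^{-\lambda t}\,,\qquad t\ge0\,.
\]
\end{theorem}

\begin{remark}
The choice $\mu_*=d+\kappa$ gives the main theorem of \cite{MSW}, now with arbitrary $\kappa>0$. As
there, $\gamma_{min}$ does not depend on $m$ or on the distance from $\mu$ to $d$.
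\end{remark}

\section{Spatial homogenization -- proof of Proposition~\ref{prop}}\label{sec:hom}

Free transport, $S_tg(x,\omega):=g(x-\gamma t\omega,\omega)$, is a strongly continuous group of
isometries of $H^m_x$. It preserves spatial averages and fixes functions of $\omega$ alone. Writing
$G(U):=\rho M_J$ for $U=(\rho,J)$, we can restate \eqref{BGK} as
\begin{equation}\label{Duhamel}
  F(t)=e^{-t}S_tF^\circ+\int_0^te^{-(t-s)}S_{t-s}\,G(U_F(s))\ud s\,.
\end{equation}
We need one estimate for $S_t$ and one for $G$. Both involve the norm
\[
  \|g\|_{m,1}^2:=\|g\|_{H^m_x}^2+\|\nabla_\omega g\|_{H^m_x}^2
  =\sum_{k\in\Z^d}(1+|k|^2)^m\|\hat g_k\|_{H^1(\Sd)}^2\,,
\]
where $\nabla_\omega$ is the gradient on the sphere.

\begin{lemma}[Phase mixing]\label{lem:mix}
There is $c_1>0$, depending only on $d$, such that
\[
  \Bigl\|\int_\Sd S_t(g-\overline g)\ud\omega\Bigr\|_{H^m}\le c_1(\gamma t)^{-1/4}\|g\|_{m,1}\,,
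  \qquad t>0\,.
\]
\end{lemma}

\begin{proof}
The function on the left has mean zero, and its Fourier coefficient at $k\ne0$ is
$\int_\Sd e^{-2\pi i\gamma tk\cdot\omega}\hat g_k\ud\omega$. Since $2\pi\gamma t|k|\ge\gamma t$, after
a rotation it suffices to prove
\begin{equation}\label{osc}
  \Bigl|\int_\Sd E\phi\ud\omega\Bigr|\le c_1r^{-1/4}\|\phi\|_{H^1(\Sd)}\,,\qquad
  E(\omega):=e^{-ir\omega_1}\,,\quad r>0\,.
\end{equation}
For $r\le1$ this follows from the Cauchy-Schwarz inequality, so let $r>1$. The vector field
$X=\omega_1\partial_{\omega_2}-\omega_2\partial_{\omega_1}$ generates rotations of the sphere. Hence it
is divergence free, and $|X\phi|\le|\nabla_\omega\phi|$. We have
\[
  (1+r^{-1/2}X)E=wE\,,\qquad w:=1+i\sqrt r\,\omega_2\,,\qquad Xw=i\sqrt r\,\omega_1\,.
\]
Dividing by $w$ and integrating by parts, we obtain
\[
  \int_\Sd E\phi\ud\omega=\int_\Sd E\,(1-r^{-1/2}X)\frac\phi w\ud\omega
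  =\int_\Sd\frac Ew\Bigl(\phi-\frac{X\phi}{\sqrt r}+\frac{i\omega_1\phi}{w}\Bigr)\ud\omega\,.
\]
As $|w|\ge1$, the modulus of the right hand side is at most $3\|1/w\|_{L^2(\Sd)}\|\phi\|_{H^1(\Sd)}$.
Finally, setting $\omega_2=\cos\theta$ and using $\sin^{d-2}\theta\le1$,
\[
  \|1/w\|_{L^2(\Sd)}^2\le|\mathbb S^{d-2}|\int_0^\pi\frac{\ud\theta}{1+r\cos^2\theta}
  =\frac{\pi|\mathbb S^{d-2}|}{\sqrt{1+r}}\,,
\]
where $|\mathbb S^0|=2$. This proves \eqref{osc}.
\end{proof}

For the estimate of $G$, recall that for $m>d/2$ the space $H^m(\T^d)$ is an algebra,
$\|h_1h_2\|_{H^m}\le C\|h_1\|_{H^m}\|h_2\|_{H^m}$, and that for $\Phi\in C^\infty(\R^n)$ the map
$U\mapsto\Phi(U)$ takes bounded subsets of $H^m(\T^d;\R^n)$ to bounded subsets of $H^m(\T^d)$; see
\cite[Chapters 4 and 5]{RS} or \cite[Chapter 13]{T}. This map is then also Lipschitz on bounded sets,
because
\begin{equation}\label{mean-value}
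  \Phi(V+W)-\Phi(V)=\int_0^1D\Phi(V+sW)\,W\ud s\,.
\end{equation}

\begin{lemma}[The gain term]\label{lem:gain}
a) For $m>d/2$, the map $U\mapsto\psi G(U)$ is Lipschitz from bounded subsets of $H^m$ to the space
with norm $\|\cdot\|_{m,1}$.

\noindent b) There is $\Lambda>0$, depending only on $d$ and $\mu_*$, and for every $m>d/2$ there is
$\delta>0$, such that
\begin{equation}\label{Lip}
  \|\psi G(U)-\psi G(\overline U)\|_{m,1}\le\Lambda\|U-\overline U\|_{H^m}
  \qquad\text{if}\quad|\overline U|\le2\mu_*\,,\quad\|U-\overline U\|_{H^m}\le\delta\,.
\end{equation}
\end{lemma}

The first component of $\psi$ is $1$, so both statements also hold for $G$ in the norm of $H^m_x$.

\begin{proof}
Let the vector $\Phi(U,\omega)$ list the components of $\psi G(U)$ and $\nabla_\omega(\psi G(U))$. It
extends to a smooth function on $\R^{1+d}\times\R^d$, and
\[
  \|\psi G(U)-\psi G(V)\|_{m,1}\le|\Sd|^{1/2}\sup_{\omega\in\Sd}\|\Phi(U,\omega)-\Phi(V,\omega)\|_{H^m}\,.
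\]
Regard $\omega$ as a constant element of $H^m(\T^d;\R^d)$. Then $\Phi(\cdot,\omega)$ and
$D_U\Phi(\cdot,\omega)$ are Lipschitz on bounded subsets of $H^m$, uniformly in $\omega\in\Sd$. This
proves a).

For b), let $W=U-\overline U$ with $\|W\|_{H^m}\le1$. By \eqref{mean-value} and the algebra property,
\[
  \|\Phi(U,\omega)-\Phi(\overline U,\omega)-D_U\Phi(\overline U,\omega)W\|_{H^m}\le C_m\|W\|_{H^m}^2\,.
\]
The matrix $D_U\Phi(\overline U,\omega)$ does not depend on $x$. For $|\overline U|\le2\mu_*$ its
operator norm is bounded by some $B=B(d,\mu_*)$. Hence \eqref{Lip} holds with
$\Lambda=|\Sd|^{1/2}(B+1)$ and $\delta=\min\{1,1/C_m\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We choose
\begin{equation}\label{choice}
  \gamma_{min}:=(6c_1\Lambda)^4\,,\qquad\eta_0:=\frac{\delta}{2c_0}\,.
\end{equation}
By \eqref{moments} and Lemma~\ref{lem:gain} a), the map $F\mapsto G(U_F)$ is Lipschitz on bounded
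subsets of $H^m_x$. Picard iteration in \eqref{Duhamel} therefore gives a unique solution on a maximal
interval $[0,T_*)$, and $T_*=\infty$ if $\|F(t)\|_{H^m_x}$ stays bounded. The iteration preserves
nonnegativity, and integration of \eqref{BGK} shows that the mass is constant. Hence
$|\overline{J_F}|\le\overline{\rho_F}=\mu$, and $U:=U_F$ satisfies $|\overline U|\le2\mu_*$.

Multiply \eqref{Duhamel} by $\psi$, integrate in $\omega$, and subtract the spatial average. Terms
independent of $x$ drop out, so with $g:=\psi G(U)-\psi G(\overline U)$ we get
\[
  (U-\overline U)(t)=e^{-t}\int_\Sd\psi\,S_t(F^\circ-\overline{F^\circ})\ud\omega
  +\int_0^te^{-(t-s)}\int_\Sd S_{t-s}(g-\overline g)(s)\ud\omega\ud s\,.
\]
The function $u(t):=\|U(t)-\overline U(t)\|_{H^m}$ is continuous, and $u(0)\le c_0\eta<\delta$. On any
interval $[0,T]$ on which $u\le\delta$, the bound \eqref{moments} and the two lemmas give
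\begin{equation}\label{Volterra}
  u(t)\le c_0\eta\,e^{-t}+\frac{c_1\Lambda}{\gamma^{1/4}}\int_0^t\frac{e^{-(t-s)}}{(t-s)^{1/4}}\,u(s)\ud s\,.
\end{equation}
The factor in front of the integral is at most $1/6$, and
$\int_0^\infty e^{-\tau/2}\tau^{-1/4}\ud\tau\le\frac43+2e^{-1/2}<3$. Thus
$N:=\max_{[0,T]}e^{t/2}u(t)$ satisfies $N\le c_0\eta+N/2$, that is,
\[
  N\le2c_0\eta<\delta\,.
\]
Consequently $u$ never reaches $\delta$, and \eqref{decay-u} holds on $[0,T_*)$. In particular $U$ is
bounded in $H^m$. Then $G(U)$ is bounded in $H^m_x$, and so is $F$ by \eqref{Duhamel}. Therefore
$T_*=\infty$.
\end{proof}

\section{Convergence to an equilibrium -- proof of Theorem~\ref{thm}}\label{sec:conv}

Subtracting the spatial average is an orthogonal projection in $H^m_x$ that annihilates
$\mu M_{J_1}$, so $\eta\le\eps$. We take $\eps_0\le\eta_0$, apply Proposition~\ref{prop}, and write
$U=U_F$ and $\overline U(t)=(\mu,j(t))$. By \eqref{decay-u} and \eqref{Lip},
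\begin{equation}\label{G-decay}
  \|G(U(t))-\mu M_{j(t)}\|_{H^m_x}\le2c_0\Lambda\,\eps\,e^{-t/2}\,.
\end{equation}
All constants below depend only on $d$, $m$, $\mu$ and $\mu_*$.

\subsection*{The mean flux}

Multiply \eqref{BGK} by $\omega$ and integrate in $x$ and $\omega$. By \eqref{q}, \eqref{moments} and
\eqref{G-decay},
\begin{equation}\label{ODE}
  j'=\bigl(\mu q(|j|)-1\bigr)j+R\,,\qquad|R(t)|\le K\eps\,e^{-t/2}\,,\qquad K:=2c_0^2\Lambda\,.
\end{equation}
We know that $|j|\le\mu$. Since the flux of $\mu M_{J_1}$ is $J_1$, we also have
$|j(0)-J_1|\le c_0\eps$.

Let $L=L_\mu$. Then
\[
  (\mu q(r)-1)\,r=-a(r)(r-L)\qquad\text{for }r\in[L/2,\mu]\,,
\]
with a continuous, strictly positive function $a$. Indeed, for $\mu<d$ we have $L=0$ and
$a(r)=1-\mu q(r)\ge1-\mu/d$. For $\mu>d$ we have $\mu q(L)=1$ and
$a(r)=-\mu r\int_0^1q'(L+s(r-L))\ud s>0$. This is the only place where $\mu\ne d$ is needed. Fix
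$\lambda\in(0,1/2]$ and $A$ with $2\lambda\le a\le A$.

The distance $D(t):=\bigl||j(t)|-L\bigr|$ from $j(t)$ to $\me(\mu)$ is locally Lipschitz, and
$D(0)\le c_0\eps$. As long as $|j|\ge L/2$, we have
\begin{equation}\label{D}
  D'\le-2\lambda D+|R|\quad\text{a.e.}\,,\qquad|j'|\le AD+|R|\,.
\end{equation}
The second inequality is immediate from \eqref{ODE}. For the first, note that $j\ne0$ where $D>0$, and
take the scalar product of \eqref{ODE} with $j/|j|$. Where $D=0$, we have $D'=0$ almost everywhere.
Gronwall's lemma now yields
\begin{equation}\label{D-decay}
  D(t)\le c_0\eps\,e^{-2\lambda t}+K\eps\int_0^te^{-2\lambda(t-s)}e^{-\lambda s}\ud s
  \le K_1\eps\,e^{-\lambda t}\,,\qquad K_1:=c_0+K/\lambda\,.
\end{equation}
For $\mu<d$ the condition $|j|\ge L/2$ is void. For $\mu>d$ we also require $\eps_0\le L/(2K_1)$. Then
$D(0)<L/2$, and by \eqref{D-decay} and continuity $D$ never reaches $L/2$. In both cases \eqref{D} and
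\eqref{D-decay} hold for all times, and so $|j'(t)|\le(AK_1+K)\eps\,e^{-\lambda t}$. Hence $j(t)$ has
a limit $J_\infty$, and
\begin{equation}\label{j-decay}
  |j(t)-J_\infty|\le C\eps\,e^{-\lambda t}\,.
\end{equation}
By \eqref{D-decay}, $J_\infty\in\me(\mu)$. Taking $t=0$ in \eqref{j-decay} gives
$|J_\infty-J_1|\le C\eps$.

\subsection*{The distribution function}

Let $F_\infty:=\mu M_{J_\infty}$. The map $J\mapsto M_J\in L^2(\Sd)$ is Lipschitz on $\{|J|\le\mu\}$,
so \eqref{G-decay} and \eqref{j-decay} give $\|G(U(s))-F_\infty\|_{H^m_x}\le C\eps\,e^{-\lambda s}$.
For the same reason, $\|F^\circ-F_\infty\|_{H^m_x}\le C\eps$. Subtracting $F_\infty=S_tF_\infty$ from
\eqref{Duhamel} and using $\lambda\le1/2$, we conclude that
\[
  \|F(t)-F_\infty\|_{H^m_x}\le C\eps\,e^{-t}+C\eps\int_0^te^{-(t-s)}e^{-\lambda s}\ud s
  \le3C\eps\,e^{-\lambda t}\,.
\]
This proves Theorem~\ref{thm}.\qed

\begin{remark}[Large data]
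If $\Lambda$ may depend on $m$ and $\delta$, then \eqref{Lip} holds for any $\delta>0$ by
Lemma~\ref{lem:gain} a). With $\gamma_{min}$ given by \eqref{choice}, the proofs are unchanged. Thus
$\eta_0$ in Proposition~\ref{prop}, and for $\mu<d$ also $\eps_0$ in Theorem~\ref{thm}, can be
prescribed arbitrarily, provided $\gamma_{min}$ is allowed to depend on this radius and on $m$.
\end{remark}

\section*{Appendix A: The mean of the von Mises distribution}

We prove \eqref{q}. By symmetry, $\int_\Sd\omega M_J\ud\omega$ is a multiple of $J$. Let $r=|J|$, and
let $\theta$ be the angle between $\omega$ and $J$. Integration by parts gives
\[
  \int_0^\pi\cos\theta\,e^{r\cos\theta}\sin^{d-2}\theta\ud\theta
  =\frac r{d-1}\int_0^\pi\sin^2\theta\,e^{r\cos\theta}\sin^{d-2}\theta\ud\theta\,.
\]
Pairing $\theta$ with $\pi-\theta$, we obtain the identity in \eqref{q} with the smooth function
\[
  q(r)=\frac{\mathbb E_r[\sin^2\theta]}{d-1}\,,
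\]
where $\mathbb E_r$ is the expectation for the probability density on $(0,\pi/2)$ proportional to
$\cosh(r\cos\theta)\sin^{d-2}\theta$. The average of $\omega_1^2$ over the sphere is $1/d$, so
$q(0)=1/d$. Moreover, $rq(r)=|\int_\Sd\omega M_J\ud\omega|<1$. Differentiation in $r$ gives
\[
  (d-1)\,q'(r)=\operatorname{Cov}_r(f_1,f_2)\,,\qquad f_1=\sin^2\theta\,,\quad
  f_2=\cos\theta\,\tanh(r\cos\theta)\,.
\]
For $r>0$, the function $f_1$ is strictly increasing and $f_2$ is strictly decreasing on $(0,\pi/2)$.
With an independent copy $\theta'$ of $\theta$, Chebyshev's argument shows that
\[
  2\operatorname{Cov}_r(f_1,f_2)
  =\mathbb E_r\bigl[(f_1(\theta)-f_1(\theta'))(f_2(\theta)-f_2(\theta'))\bigr]<0\,.
\]

\begin{thebibliography}{10}

\bibitem{AO}
D.~Albritton and L.~Ohm.
On the stabilizing effect of swimming in an active suspension.
\emph{SIAM J. Math. Anal.}, 55, 2023.

\bibitem{BF}
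\'E.~Bouin and A.~Frouvelle.
Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled
particles. arXiv:2604.05927, 2026.

\bibitem{CHS}
E.~Conway, D.~Hoff, and J.~Smoller.
Large time behavior of solutions of systems of nonlinear reaction-diffusion equations.
\emph{SIAM J. Appl. Math.}, 35:1--16, 1978.

\bibitem{CDG}
M.~Coti Zelati, H.~Dietert, and D.~G\'erard-Varet.
Orientation mixing in active suspensions.
\emph{Ann. PDE}, 9, 2023.

\bibitem{FL}
A.~Frouvelle and J.-G. Liu.
Dynamics in a kinetic model of oriented particles with phase transition.
\emph{SIAM J. Math. Anal.}, 44:791--826, 2012.

\bibitem{GH}
M.~Gu and S.~He.
Mixing, enhanced dissipation and phase transition in the kinetic Vicsek model.
arXiv:2409.19859, 2024.

\bibitem{MSW}
S.~Merino-Aceituno, C.~Schmeiser, and R.~Winter.
Stability of equilibria of the spatially inhomogeneous Vicsek-BGK equation across a bifurcation.
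\emph{SIAM J. Math. Anal.}, 57(6):6017--6038, 2025. arXiv:2404.00347.

\bibitem{MV}
C.~Mouhot and C.~Villani.
On Landau damping.
\emph{Acta Math.}, 207:29--201, 2011.

\bibitem{RS}
T.~Runst and W.~Sickel.
\emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential
Equations}. De Gruyter, 1996.

\bibitem{T}
M.~E. Taylor.
\emph{Partial Differential Equations III: Nonlinear Equations}. Springer, second edition, 2011.

\end{thebibliography}

\end{document}
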